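\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question}{Question}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Ebb}{{\mathbb{E}}}
\newcommand{\caM}{{\mathcal{M}}}
\newcommand{\ocaM}{{\overline{\mathcal M}}}
\newcommand{\oW}{{\overline W}}
\newcommand{\GIT}{(\Pbb^1)^n/\!\!/\mathrm{SL}_2}

\title[Asymptotic normality for Hassett spaces]{A threshold for asymptotic normality of the Betti numbers of Hassett spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
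We prove that the Betti numbers of the moduli space of rational curves with $n$ marked points of weight $1/m$ are asymptotically normal if and only if $m=o(\sqrt n)$, and we find the limit laws beyond this threshold. This answers a question of Choi and Kiem, who asked where normality emerges in the sequence of blow-ups leading from $(\mathbb P^1)^n/\!\!/\mathrm{SL}_2$ to $\overline{\mathcal M}_{0,n}$. For arbitrary weights the role of $m$ is played by the least total size $\mu$ of two disjoint sets of markings of weight greater than one. The condition $\mu=o(\sqrt n)$ always implies a Gaussian local limit theorem, and it is necessary for normality if $\mu\le n-n/\log n$.

We expand the Poincar\'e polynomial according to the number of tails of a curve. The terms are governed by a differential recursion, which shows that at most two tails can be large. The remaining part of the curve gives a Gaussian contribution, by a concavity property of the entropy of hypergraph matchings.
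\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Poincar\'e duality, the normalized Betti numbers of a smooth complex projective variety form a probability distribution that is symmetric about the middle degree. Along a sequence of varieties of growing dimension this distribution often has a limit. The limit is Gaussian for complete flag varieties, but other laws occur in nature; several examples, mostly noncompact, are studied in~\cite{HRV}.

We consider Hassett's moduli spaces of rational curves with $n$ weighted marked points~\cite{Has}. They have dimension $n-3$ and no odd cohomology. For such a space we write $P(t)=\sum_i b_{2i}t^i$ for the Poincar\'e polynomial, $X$ for the random variable with generating function $P(t)/P(1)$, and $\sigma^2$ for its variance. The Betti numbers of a sequence of spaces are {\em asymptotically normal\/} if $(X-\frac{n-3}2)/\sigma$ converges in law to a standard Gaussian as $n\to\infty$.

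Choi and Kiem proved that this holds for $\ocaM_{0,n}$, and observed that it fails for the quotient $\GIT$, $n$ odd \cite[\S3, \S5.3]{CK1}. Let $\ocaM_{0,n}^{(m)}$ be the Hassett space with all weights equal to $1/m$, in which up to $m$ markings may collide. Kiem and Moon~\cite{KM} showed that these spaces form a sequence of blow-ups
\begin{equation}\label{eq:tower}
\ocaM_{0,n}=\ocaM_{0,n}^{(2)}\to\ocaM_{0,n}^{(3)}\to\cdots\to
\ocaM_{0,n}^{(\lfloor n/2\rfloor-1)}\to\GIT .
\end{equation}
For $n=10$ and $m=2,3,4$, the Poincar\'e polynomials are
\begin{gather*}
1+466t+13333t^2+63173t^3+63173t^4+13333t^5+466t^6+t^7\\
1+346t+3553t^2+8173t^3+8173t^4+3553t^5+346t^6+t^7\\
1+136t+298t^2+508t^3+508t^4+298t^5+136t^6+t^7 .
\end{gather*}

\begin{question}[{Choi--Kiem, \cite[\S5.3]{CK1}}]
Where in~\eqref{eq:tower} does asymptotic normality set in, and what causes the transition?
\end{question}

We answer this question. Let $G,U,U'$ be independent, with $G$ standard Gaussian and $U,U'$ uniform on $[-\frac12,\frac12]$.

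\begin{theorem}\label{thm:tower}
Let $m=m(n)$ satisfy $2\le m\le\lfloor n/2\rfloor-1$. The Betti numbers of $\ocaM_{0,n}^{(m)}$ are asymptotically normal if and only if $m=o(\sqrt n)$. Moreover, in law,
\begin{align*}
\frac{X-\frac{n-3}2}{\sqrt n}&\longrightarrow \frac G{\sqrt{12}}+\lambda(U+U')
&&\text{if }\frac m{\sqrt n}\to\lambda\in(0,\infty),\\
\frac{X-\frac{n-3}2}{m}&\longrightarrow U+U'
&&\text{if }\frac m{\sqrt n}\to\infty .
\end{align*}
\end{theorem}

So for almost all spaces in the tower the limit law is triangular, and normality appears only very close to $\ocaM_{0,n}$.

Choi and Kiem also ask for geometric conditions that ensure normality \cite[Question~5.1]{CK1}. We give one for arbitrary weights, and in fact for a larger class of spaces. Let $K$ be a simplicial complex on $[n]=\{1,\dots,n\}$ containing all singletons. Call a subset of $[n]$ {\em light\/} if it belongs to $K$ and {\em heavy\/} otherwise, and assume that $[n]$ is not the union of two light sets. There is a smooth proper moduli space $\ocaM_{0,K}$ of nodal rational curves in which exactly the light sets of markings may collide (\cite{BB}, see also~\cite{AG} and~\S\ref{sec:rec}). Hassett spaces are the case in which `light' means `of total weight at most~$1$'. Put
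\[
\mu(K)=\min\{\,|I|+|J| : I,J\text{ disjoint and heavy}\,\},
\]
with $\mu(K)=\infty$ if there is no such pair. Geometrically, $\mu(K)$ is the least number of markings on the two end components of a stable chain of lines.

\begin{theorem}\label{thm:general}
Let $K_n$ be any sequence of such complexes on $[n]$, and let $\mu=\mu(K_n)$.
\begin{itemize}
\item[(a)] If $\mu=o(\sqrt n)$, the Betti numbers of $\ocaM_{0,K_n}$ are asymptotically normal. In fact, uniformly in $i$,
\[
\frac{b_{2i}}{P(1)}=\frac1{\sigma\sqrt{2\pi}}
\left(\exp\Big(-\frac{(i-\frac{n-3}2)^2}{2\sigma^2}\Big)+o(1)\right).
\]
\item[(b)] If $\mu\le n-n/\log n$, then $\sigma^2$ has the exact order $n+\mu^2$, and the Betti numbers are asymptotically normal only if $\mu=o(\sqrt n)$.
\end{itemize}
\end{theorem}

The complexes $K_n$ need not be related to each other. The hypothesis in (b) holds, for large $n$, for every Hassett space of total weight at least $4$. We do not classify the spaces with $\mu>n-n/\log n$; for these the converse of (a) can fail (Remark~\ref{rem:sharp}).

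Earlier results concern special weights. For $\ocaM_{0,n}$, Aluffi, Chen and Marcolli~\cite{ACM} found the asymptotics of the Betti numbers in each fixed degree and conjectured that $P(t)$ is real-rooted. B\'erczi and Kiem~\cite{BK} proved this conjecture, which gives a second proof of normality. The Betti numbers of the Losev--Manin spaces~\cite{LM} are the Eulerian numbers, whose normality is classical. Choi and Kiem proved central and local limit theorems for Fulton--MacPherson spaces of curves~\cite{CK2} and, in each fixed positive genus, for the Hassett spaces with all weights $1$ or all weights $1/n$~\cite{CK3}. Their proofs use singularity analysis of one generating function for the whole sequence, which is not available when $m$ or $K_n$ varies freely with $n$.
\smallskip

In~\S\ref{sec:rec} we write the Poincar\'e polynomial of $\ocaM_{0,K}$ as a sum over collections of disjoint heavy sets, with coefficients determined by a differential recursion. In~\S\ref{sec:small} we use this to approximate $X$ by a sum of independent uniform variables indexed by the vertices of a random tree, and we show that at most two of them are large. In~\S\ref{sec:conc} we prove that the variance of this sum hardly depends on the tree. The theorems are proved in~\S\ref{sec:proof}, along with the following complement. Here $A_r(t)$ is the Eulerian polynomial, with $A_0=A_1=1$ and $A_2=1+t$.

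\begin{theorem}\label{thm:var}
Consider the spaces $\ocaM_{0,n}^{(m)}$, $2\le m\le\lfloor n/2\rfloor-1$.
\begin{itemize}
\item[(a)] If $m$ is fixed, then $\sigma^2\sim v_m n$, where
\[
v_m=\frac1{12}\cdot\frac{6-2e-\sum_{d=3}^m(d-1)(d-2)(d-3)\,x^d/d!}
{e-2-\sum_{d=3}^m(d-1)(d-2)\,x^d/d!}
\]
and $x=x_m$ is the root in $(0,1)$ of $x-\sum_{d=3}^m(d-2)x^d/d!=e-2$.
\item[(b)] If $m\to\infty$, then $\sigma^2\sim(n+2m^2)/12$.
\item[(c)] If $m\ge\log n$ and $r=n-2m-2$, then $P(1)\sim n!/(2\,m!^2)$, and the absolute values of the coefficients of
\[
P(t)-\frac{n!}{2\,(m+1)!^2\,r!}\,(t+\cdots+t^{m-1})^2A_r(t)
\]
add up to $o(P(1))$.
\end{itemize}
\end{theorem}

The constant $v_2=\frac{3-e}{6(e-2)}$ is the one found in~\cite{CK1}. Part (c) explains the transition. The dominant term corresponds to chains of lines with $m+1$ markings on each end component. Each end varies in a projective space $\Pbb^{m-1}$, whose Betti numbers are uniformly distributed, while the markings along the chain contribute an Eulerian distribution of width at most of order $\sqrt n$. The Gaussian prevails exactly when $m$ is small compared with $\sqrt n$.

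\section{Recursion for the Poincar\'e polynomial of $\ocaM_{0,K}$}\label{sec:rec}

We work over the complex numbers. A nodal tree of projective lines with $n$ smooth marked points is {\em $K$-stable\/} if
\begin{itemize}
\item the markings at any one point form a light set;
\item the markings on a component with exactly one node form a heavy set;
\item every component has at least three distinct special (marked or singular) points.
\end{itemize}
These curves are parametrized by a smooth proper algebraic space $\ocaM_{0,K}$ of dimension $n-3$ \cite{BB}, which is a projective variety if $K$ is defined by weights~\cite{Has}. Fixing the dual tree and the collisions gives a stratum $\prod_v\caM_{0,p_v}$, where $p_v$ is the number of special points on the component $v$. The virtual Poincar\'e polynomial of $\caM_{0,p}$, normalized so that the affine line has polynomial $t$, is
\[
[\caM_{0,p}]=(t-2)\cdots(t-p+2).
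\]
By purity $\ocaM_{0,K}$ has no odd cohomology, and its Poincar\'e polynomial $P_K(t)$ is the sum of the polynomials of its strata.

Set $g_d(t)=t+\cdots+t^{d-2}$ for $d\ge3$, and $g_d=0$ for $d\le 2$. Let
\[
R(s)=s-\sum_{d\ge3}g_d(t)\frac{s^d}{d!}=\frac{t^2(e^s-1)-(e^{ts}-1)}{t(t-1)},
\qquad R'(s)=\frac{e^{ts}-te^s}{1-t}.
\]
Define series $L_k(s)=\sum_{r\ge0}L_{k,r}(t)s^r/r!$ by
\begin{equation}\label{eq:rec}
L_1=e^s,\qquad L_{k+1}=\frac1{R'(s)}\,\frac{dL_k}{ds}.
\end{equation}
Then $L_2=(t-1)/(t-e^{(t-1)s})$, so that $L_{2,r}=A_r$.

A {\em system of tails\/} is a set $M$ of $k\ge2$ pairwise disjoint heavy sets, called {\em tails,\/} each with at least three elements. We always write $r$ for the number of markings lying in no tail.

\begin{theorem}\label{thm:formula}
We have $P_K=Q_K+Z_K$, where
\begin{align*}
Q_K(t)&=\frac{(1+t)^{n-1}-2^{n-1}t}{1-t}+\sum_{I\text{ heavy}}g_{|I|}(t),\\
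Z_K(t)&=\sum_M L_{k,r}(t)\prod_{I\in M}g_{|I|}(t),
\end{align*}
and $M$ runs over the systems of tails.
\end{theorem}

The series $R(\log(1+y))$ is the one in the functional equation of Getzler~\cite{Get} and Manin~\cite{Man} for $\ocaM_{0,n}$, which is equivalent to Keel's recursion~\cite{Kee}. The proof below adapts their summation over trees. The substitution $R$ also appears in the work of Kannan, Serpente and Yun~\cite{KSY} on heavy/light spaces. Other ways of computing Betti numbers of Hassett spaces may be found in \cite{BM,KM,Liu}.

\begin{proof}
We compute in $\Qbb(t)[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Write $x^I=\prod_{i\in I}x_i$ and $s=\sum_i x_i$, so that $s^d/d!=\sum_{|I|=d}x^I$. Every element is the sum of a light part and a heavy part, and the heavy monomials span an ideal.

A {\em branch\/} on $I\subseteq[n]$ is a tree of lines with markings $I$ and one further smooth unmarked point, which satisfies the three stability conditions when this point is counted as a node. The set $I$ is necessarily heavy. Let $B=\sum_I B_Ix^I$, where $B_I$ is the virtual Poincar\'e polynomial of the space of branches on $I$. Let $f$ be the sum of $x^I$ over the nonempty light sets, and put
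\[
y=f+B,\qquad
H(y)=\sum_{p\ge2}[\caM_{0,p+1}]\frac{y^p}{p!}=\frac{(1+y)^t-1-ty}{t(t-1)}.
\]
In a branch, the component containing the extra point has $p\ge2$ other special points. Each of them carries a nonempty light set or another branch, and the only further condition is that the total set of markings be heavy. Hence $B$ is the heavy part of $H(y)$. It follows that
\[
z:=y-H(y)=R(\log(1+y))
\]
has no heavy part, and that the light part of $H(y)$ is $f-z$. Modulo heavy monomials $y\equiv e^s-1$. Therefore $z$ is the light part of $R(s)$:
\begin{equation}\label{eq:z}
z=R(s)+h,\qquad h=\sum_{I\text{ heavy}}g_{|I|}(t)\,x^I .
\end{equation}

Let $\widetilde H(y)=\sum_{p\ge3}[\caM_{0,p}]y^p/p!$, so that $\widetilde H'=H$. Curves with a chosen component are counted by $\widetilde H(y)-B(f-z)$; the second term removes the components with one node and a light set of markings. Curves with a chosen node are counted by $B^2/2$. A tree of lines has one more component than it has nodes, so $P_K$ is the coefficient of $x^{[n]}$ in
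\[
\widetilde H(y)-B(f-z)-\frac{B^2}2
=\Big(\widetilde H(y)+yz-\frac{y^2}2\Big)+\Big(\frac{f^2}2-fz\Big).
\]
The second bracket does not contribute, as $[n]$ is not a union of two light sets. Since $y$ is a power series in $z$, the first bracket is a power series $\Psi(z)$, and
\[
\Psi'(z)=y+(H(y)+z-y)\frac{dy}{dz}=y .
\]
Thus $\Psi'(R(s))=e^s-1$, and $\Psi^{(k)}(R(s))=L_k(s)$ for $k\ge2$ by~\eqref{eq:rec}. By~\eqref{eq:z} and Taylor's formula,
\[
\Psi(z)=\Psi(R(s))+(e^s-1)h+\sum_{k\ge2}L_k(s)\frac{h^k}{k!}.
\]
Now extract the coefficient of $x^{[n]}$. The first term has derivative $(e^s-1)R'(s)$ with respect to $s$, so it gives $\frac{(1+t)^{n-1}-2^{n-1}t}{1-t}+g_n$. The second gives the sum of $g_{|I|}$ over the heavy sets $I\ne[n]$. The remaining terms give $Z_K$.
\end{proof}

\begin{example}
For $\ocaM_{0,8}^{(3)}$ we find $Q_K=1+43t+64t^2+29t^3+8t^4+t^5$ and $Z_K=35(t+t^2)^2$. Their sum is $1+43t+99t^2+99t^3+43t^4+t^5$.
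\end{example}

We need to compare the numbers $\ell_{k,r}=L_{k,r}(1)/r!$ for consecutive values of $k$. To do so we describe the $L_k$ inductively in terms of exponentials and polynomials. The same technique is applied in \cite[\S4]{ACM} to the expansion of the Getzler--Manin series in powers of $t$.

\begin{lemma}\label{lem:ell}
We have $\ell_{2,r}=1$. For $k\ge2$, $r\ge0$ and $j\ge1$,
\[
\ell_{k+1,r}\le\frac{(r+1)(r+k)}{k-1}\,\ell_{k,r+j}.
\]
\end{lemma}

\begin{proof}
Set $t=1$. Then $R'(s)=(1-s)e^s$ and $L_2=1/(1-s)$. By induction,
\[
L_k=\frac{e^{-(k-2)s}\,p_k(s)}{(1-s)^{2k-3}},\qquad
p_2=1,\quad p_{k+1}=(1-s)p_k'+\big(k-1+(k-2)s\big)p_k .
\]
Here $\deg p_k\le k-2$, so the term $-sp_k'$ is absorbed by $(k-1)p_k$, and all $p_k$ have nonnegative coefficients. The coefficients of $e^{-s}/(1-s)$ lie in $[0,1]$. Hence $L_k$ is the product of $(1-s)^{-(k-1)}$ and a series with nonnegative coefficients. This shows that $\ell_{k,r}$ is nondecreasing in $r$. Since $\binom{i+k-1}{k-1}=\frac{i+k-1}{k-1}\binom{i+k-2}{k-2}$, it also shows that
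\[
\sum_{i\le r+1}\ell_{k,i}\le\frac{r+k}{k-1}\,\ell_{k,r+1}.
\]
Finally, $L_{k+1}=\frac{e^{-s}}{1-s}L_k'$ gives $\ell_{k+1,r}\le\sum_{i\le r+1}i\,\ell_{k,i}$. The lemma follows.
\end{proof}

\section{At most two tails are large}\label{sec:small}

In this section we assume that $K$ has at least one system of tails, and write $\mu=\mu(K)$. The letters $c,C$ denote positive absolute constants. We first express $Z_K$ as a sum over trees. Trees weighted by the polynomials $g_d$ are familiar from the cohomology of $\ocaM_{0,n}$, see \cite{Yuz,CKL}.

\begin{defin}
A {\em configuration\/} is a system of tails $M$ together with a rooted tree, whose root is not counted as a leaf, such that:
\begin{itemize}
\item the leaves are the $r$ markings outside the tails, called {\em points,\/} and all the tails except the one with the smallest least element;
\item every vertex that is not a leaf has a child that is not a point;
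\item every {\em inner\/} vertex (neither a leaf nor the root) has at least three children.
\end{itemize}
An inner vertex or the root has {\em type\/} $(a,b)$ if its children are $b$ points and $a$ other vertices. A tail $I$ has type $(0,|I|)$. In all cases the {\em size\/} is $d=a+b$. The inner vertices and the $k$ tails are the {\em blocks\/} of the configuration.
\end{defin}

Denote the type and size of the root by $(a_0,b_0)$ and $d_0$. Counting edges and markings gives the following identities, with sums over the blocks:
\begin{equation}\label{eq:root}
a_0=-1-\sum(a-1),\qquad b_0=n-\sum b,\qquad \sum(d-1)=n-1-d_0 .
\end{equation}

By~\eqref{eq:rec}, $\sum_{k\ge1}L_k(s)u^{k-1}/(k-1)!=e^{s+w}$, where $R(s+w)=R(s)+u$, that is,
\[
w=u+\sum_{a\ge1,\ b\ge0}g_{a+b}(t)\,\frac{w^a}{a!}\frac{s^b}{b!}.
\]
This is the equation for the exponential generating function of the subtrees hanging from the root, other than points, with $u$ recording tails and $s$ recording points. Therefore
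\[
Z_K(t)=\sum_{\text{configurations}}\ \prod_{\text{blocks}}g_d(t).
\]
Choose a configuration at random, with probability proportional to its {\em weight\/} $\prod(d-2)$. Then choose, independently for each block, a uniform element of $\{1,\dots,d-2\}$, and let $X'$ be their sum. The generating function of $X'$ is $Z_K(t)/Z_K(1)$. Given the configuration, $X'$ has mean $(n-1-d_0)/2$ and variance
\[
S=\sum_{\text{blocks}}\beta_d,\qquad \beta_d=\frac{(d-1)(d-3)}{12}.
\]

If $k=2$, we call the two tails {\em exceptional.\/} All other blocks, and all blocks if $k\ge3$, are {\em ordinary.\/} Put
\[
\Xi=2^{d_0}+\sum_{\text{ordinary blocks}}2^d,\qquad
Y=d_0+\sum_{\text{blocks with }d\ge4}d .
\]

\begin{theorem}\label{thm:small}
The random configuration satisfies:
\begin{itemize}
\item[(a)] $\Ebb\,\Xi\le Cn$.
\item[(b)] $\Pr(Y\le n/200)\le Ce^{-cn}$.
\item[(c)] For $q\ge3$, there is an ordinary tail of size at least $q$ with probability at most $2n^2/(q-1)!$, and an exceptional one with probability at most $2n^{\mu+2}/(q-1)!$.
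\end{itemize}
\end{theorem}

The proof requires an explicit count, which will be used again in~\S\ref{sec:conc}. A {\em tail vector\/} is a sequence $\kappa=(k_j)_{j\ge3}$ of nonnegative integers with $\sum jk_j\le n$. Let $\pi(\kappa)$ be the probability that a uniformly random family of disjoint subsets of $[n]$, with $k_j$ sets of size $j$, consists of heavy sets. A {\em profile\/} is a family $N=(N_{ab})_{a+b\ge3}$ of nonnegative integers such that~\eqref{eq:root}, applied to $N_{ab}$ blocks of each type $(a,b)$, gives $a_0\ge1$ and $b_0\ge0$. Its tail vector is $(N_{0j})_j$. Set
\begin{equation}\label{eq:W}
\begin{gathered}
V=\sum N_{ab},\qquad \gamma_{ab}=\frac{a+b-2}{a!\,b!},\\
W(N)=\frac{(V-2)!}{(a_0-1)!\,b_0!}\prod_{a,b}\frac{\gamma_{ab}^{N_{ab}}}{N_{ab}!}.
\end{gathered}
\end{equation}
For a tail vector with $k=\sum k_j\ge2$, let $\oW(\kappa)$ be the sum of $W(N)$ over the profiles with tail vector $\kappa$. Note that $W$ and $\oW$ do not depend on $K$.

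\begin{lemma}\label{lem:count}
The configurations with profile $N$ and tail vector $\kappa$ have total weight $n!\,\pi(\kappa)W(N)$. If $k\ge3$ and $\kappa^-$ is obtained from $\kappa$ by deleting one tail of size $j$, then
\begin{equation}\label{eq:one}
(k-2)\,k_j\,\oW(\kappa)\le\frac{n^2}{(j-1)!}\,\oW(\kappa^-).
\end{equation}
If $\kappa^\circ$ is obtained from $\kappa$ by deleting $l\le k-2$ tails, then
\begin{equation}\label{eq:many}
\oW(\kappa)\le\Big(\frac{n^l}{l!}\Big)^2\,\oW(\kappa^\circ).
\end{equation}
\end{lemma}

\begin{proof}
There are $\pi(\kappa)\,n!/(r!\prod_j j!^{k_j}k_j!)$ systems of tails with tail vector $\kappa$. Fix one, label the inner vertices of each type, and remove the points. What remains is a tree on $V$ labeled vertices with prescribed degrees, and by Cayley's formula there are $(V-2)!/((a_0-1)!\prod a!)$ of these. The points can be put back in $r!/(b_0!\prod b!)$ ways. Both products run over the inner vertices. Forgetting the labels divides the count by $\prod_{a\ge1}N_{ab}!$. This proves the first assertion.

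For fixed $M$ the weights of the inner vertices sum, over all trees, to $L_{k,r}(1)$. Hence
\begin{equation}\label{eq:Wbar}
\oW(\kappa)=\ell_{k,r}\prod_j\frac{\gamma_{0j}^{k_j}}{k_j!}.
\end{equation}
Now~\eqref{eq:one} follows from Lemma~\ref{lem:ell} and $\gamma_{0j}\le1/(j-1)!$. Apply it repeatedly to delete $l_j$ tails of each size $j$. The successive values of $k-2$ are distinct positive integers, and so are those of each $k_j$. Thus
\[
\frac{\oW(\kappa)}{\oW(\kappa^\circ)}
\le\frac{n^{2l}}{l!}\prod_j\frac1{l_j!\,(j-1)!^{l_j}}
\le\frac{n^{2l}}{l!^2}\Big(\sum_{j\ge3}\frac1{(j-1)!}\Big)^l ,
\]
and the last sum is $e-2<1$.
\end{proof}

Put $\zeta=Z_K(1)/n!=\sum_\kappa\pi(\kappa)\oW(\kappa)$. If $\mu+2\le n$, a pair of heavy sets realizing $\mu$ can be enlarged to a system of two tails by adding at most one marking to each. Since $L_{2,r}(1)=r!$,
\begin{equation}\label{eq:lower}
Z_K(1)\ge(n-\mu-2)!,\qquad \zeta\ge n^{-\mu-2}.
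\end{equation}
The second bound also holds if $\mu+2>n$, because $Z_K(1)\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
(c) Multiply~\eqref{eq:one} by $\pi(\kappa)\le\pi(\kappa^-)$ and sum over $\kappa$. We obtain
\begin{equation}\label{eq:moment}
\Ebb\big[(k-2)k_j\big]\le\frac{n^2}{(j-1)!}.
\end{equation}
Summing over $j\ge q$ gives the first bound. By~\eqref{eq:Wbar}, the second probability is at most $\zeta^{-1}\sum_{i\ge3}\sum_{j\ge q}\gamma_{0i}\gamma_{0j}$, and~\eqref{eq:lower} gives the second bound.

(a) If $k\ge3$ then $k_j\le3(k-2)$. By~\eqref{eq:moment} and Cauchy--Schwarz, the expected number of ordinary tails of size $j$ is at most $n\sqrt{3/(j-1)!}$. So tails contribute $O(n)$ to $\Ebb\,\Xi$.

Let $v$ be an inner vertex or the root, of size $d\ge5$. Choose a set of $j$ children of $v$, not all of them points, with $3\le j\le d-2$. There are at least $2^{d-1}-2d\ge2^{d-3}$ choices. Attach these children to a new inner vertex, and make it a child of $v$. The weight is multiplied by $j-2$ if $v$ is the root, and otherwise by
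\[
\frac{(j-2)(d-j-1)}{d-2}\ge\frac{d-4}{d-2}\ge\frac13 .
\]
The operation is undone by contracting the edge above the new vertex, so each configuration arises in at most $n$ ways. Hence the vertices $v$ of size at least $5$ contribute at most $24n$ to $\Ebb\,\Xi$. The others contribute at most $16n$.

(b) Consider a configuration with $Y=y\le n/100$. As $Y\ge1$, we have $n\ge100$. Let $T$ be the number of inner vertices of size $3$. All tails but one are children of the root or of an inner vertex, so $k\le1+y+3T$. By~\eqref{eq:root},
\[
n-1\le y+2T+2k\le 3y+8T+2 .
\]
Hence at least $T-y\ge n/10$ inner vertices of size $3$ have as parent an inner vertex of size $3$. Merging such a vertex with its parent produces an inner vertex of size $5$. This triples the weight and increases $Y$ by $5$. A configuration with $Y=y+5$ arises in at most $\binom53\frac{y+5}5$ ways. Therefore
\[
\frac{3n}{10}\Pr(Y=y)\le2(y+5)\Pr(Y=y+5),
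\]
and $\Pr(Y=y)\le\frac25\Pr(Y=y+5)$. For $y\le n/200$ this inequality can be iterated $\lfloor n/1000\rfloor$ times, which proves (b).
\end{proof}

From now on we take
\begin{equation}\label{eq:q}
q=\max\big(6\mu,\lceil n^{2/5}\rceil\big).
\end{equation}
For large $n$ we have $(q-1)!\ge n^{q/3}$. By (c), all tails have size less than $q$, except with probability $O(n^{-10})$. By (a), $\Pr(2^{d_0}>n^3)\le C/n^2$, so $\Ebb\,d_0^2=O(\log^2n)$. Consequently
\begin{equation}\label{eq:second}
\Ebb\Big(X'-\frac{n-3}2\Big)^2=\Ebb S+O(\log^2n).
\end{equation}

\section{The variance attached to a configuration}\label{sec:conc}

If $\mu=o(\sqrt n)$, Theorem~\ref{thm:small} shows that $X'$ is close to a mixture of centered Gaussians, with the random variance $S$. Such a mixture is Gaussian only if its variance is constant. In this section we consider a sequence $K_n$ with $\mu=o(\sqrt n)$, so that $q=o(\sqrt n)$ and $n^{\mu+2}=e^{o(n)}$.

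\begin{theorem}\label{thm:conc}
We have $\Ebb\,|S-\Ebb S|=o(n)$.
\end{theorem}

The factor $W(N)$ is essentially a multinomial coefficient, and so is log-concave. The complex $K$ enters only through $\pi(\kappa)$, and the next lemma says that this factor cannot spoil concavity.

\begin{lemma}\label{lem:mid}
Let $\kappa,\kappa',\kappa''$ be tail vectors with at least two tails each, such that $|2k_j''-k_j-k_j'|\le2$ for all $j$. Then, uniformly,
\[
\sqrt{\pi(\kappa)\pi(\kappa')}\;\oW(\kappa'')\le\zeta\,e^{o(n)}.
\]
\end{lemma}

We deduce the theorem first. We write $D(\nu\|\nu')=\sum\nu\log(\nu/\nu')$ for relative entropy, and recall Pinsker's inequality $\|\nu-\nu'\|_1^2\le2D(\nu\|\nu')$.

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Fix $A>0$. Call a profile {\em typical\/} if $\Xi\le An$, all tails have size less than $q$, and its probability is at least $e^{-\sqrt n}$. Under the first condition the root and the ordinary blocks have size $O(\log n)$, which leaves $e^{O(\log^3n)}$ profiles. By Theorem~\ref{thm:small}, the random profile is typical with probability at least $1-C/A-o(1)$.

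For a typical profile and any fixed $d_1\ge3$,
\begin{equation}\label{eq:tight}
\sum_{\text{blocks with }d>d_1}d^2\le A\,d_1^2\,2^{-d_1}n+2q^2 .
\end{equation}
With~\eqref{eq:root}, this shows that $V\ge c_An$ for some $c_A>0$. Let $\nu=N/V$ be the distribution of types. If $\nu$ converges pointwise to $\nu^\infty$ along a sequence of typical profiles, then by~\eqref{eq:tight} and~\eqref{eq:root} the limit is a probability distribution, and
\begin{equation}\label{eq:v}
\frac Sn\longrightarrow v(\nu^\infty):=
\frac{\sum\nu^\infty_{ab}\,\beta_{a+b}}{\sum\nu^\infty_{ab}\,(a+b-1)} .
\end{equation}

Let $N,N'$ be two sequences of typical profiles. We will show that $\|\nu-\nu'\|_1\to0$. Round $\bar N=(N+N')/2$ to an integer family $N''$ as follows. For $a\ge1$ let $N''_{ab}=\lfloor\bar N_{ab}\rfloor$. List the sizes of the $k+k'$ tails as $j_1\le j_2\le\cdots$, and give $N''$ tails of sizes $j_1,j_3,\dots,j_{2k''-1}$, where $k''=\lfloor(k+k')/2\rfloor$. Then $|N''_{ab}-\bar N_{ab}|\le1$ for all types, and
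\[
\sum bN''_{ab}\le\sum b\bar N_{ab}\le n,\qquad
\sum(a-1)N''_{ab}\le\sum(a-1)\bar N_{ab}+\frac12\le-\frac32 .
\]
So $N''$ is a profile. Its support lies in that of $\bar N$, which consists of $O(\log^2n)$ types whose sizes add up to $O(\sqrt n)$. In particular the root of $N''$ has size $O(\sqrt n)$.

For each of these three profiles, Stirling's formula and~\eqref{eq:W} give
\begin{equation}\label{eq:stirling}
\log W(N)=F(N)+o(n),\qquad F(N)=\sum N_{ab}\log\frac{\gamma_{ab}}{\nu_{ab}}.
\end{equation}
Also $F(N'')=F(\bar N)+o(n)$, since $|\log\gamma_{ab}|\le(a+b)\log n$. If $\bar\nu$ is the distribution of types of $\bar N$, then
\[
\Delta:=2F(\bar N)-F(N)-F(N')=V\,D(\nu\|\bar\nu)+V'D(\nu'\|\bar\nu).
\]
Using typicality, the inequality $W(N'')\le\oW(\kappa'')$, and Lemma~\ref{lem:mid}, we get
\begin{align*}
\zeta^2e^{-2\sqrt n}&\le\pi(\kappa)\pi(\kappa')W(N)W(N')\\
&\le\pi(\kappa)\pi(\kappa')\oW(\kappa'')^2e^{-\Delta+o(n)}
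\le\zeta^2e^{-\Delta+o(n)}.
\end{align*}
Hence $\Delta=o(n)$, and $\|\nu-\nu'\|_1\to0$ by Pinsker's inequality.

Passing to convergent subsequences in~\eqref{eq:v}, we see that $S-S'=o(n)$ uniformly over pairs of typical profiles. Since $A$ is arbitrary, $(S-S')/n\to0$ in probability for two independent configurations. Finally, the blocks of size at most $d_1$ contribute at most $d_1n$ to $S$, so Theorem~\ref{thm:small} gives
\[
\Ebb\max(S/n-d_1,0)\le C\,d_1^2\,2^{-d_1}+o(1).
\]
Thus $S/n$ is uniformly integrable, and $\Ebb|S-\Ebb S|\le\Ebb|S-S'|=o(n)$.
\end{proof}

To prove Lemma~\ref{lem:mid}, we relax the requirement that tails be heavy. Fix $J\ge3$ and $0<\eta<1$. For a random family of disjoint sets as in the definition of $\pi(\kappa)$, let
\[
\pi_\eta(\kappa)=\Ebb\;\eta^{\#\{\text{light sets of size at most }J\text{ in the family}\}} .
\]

\begin{claim}\label{cl:soft}
For fixed $J$ and $\eta$, and $\kappa,\kappa',\kappa''$ as in Lemma~\ref{lem:mid},
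\[
\pi_\eta(\kappa)\,\pi_\eta(\kappa')\le\pi_\eta(\kappa'')^2\,e^{o(n)}.
\]
\end{claim}

We use the weak hypergraph form of Szemer\'edi's regularity lemma (see~\cite{Chu}), including the short proof of the version we need. Using regularity to reduce a large deviation problem to one with finitely many parameters is a known method; see for instance~\cite{CV}.

\begin{proof}
We may discard all sets of size greater than $J$. Cut a uniformly random ordering of $[n]$ into $k_j$ strings of length $j$ for $3\le j\le J$, and $k_1$ remaining strings of length $1$. Define $f_j\colon[n]^j\to[\eta,1]$ to be $\eta$ if $j\ge3$ and the entries form a light set, and $1$ otherwise. Then $\pi_\eta(\kappa)$ is the expectation of the product of the values of the $f_j$ on the strings.

Fix $\varepsilon>0$. Given a partition of $[n]$ into color classes $C_1,\dots,C_p$ and a word $\tau\in[p]^j$, let $\rho_\tau$ be the mean of $f_j$ on the box $C_{\tau_1}\times\cdots\times C_{\tau_j}$. Call $\tau$ {\em regular\/} if the mean of $f_j$ is within $\varepsilon$ of $\rho_\tau$ on every sub-box $U_1\times\cdots\times U_j$ with all $|U_i|\ge\varepsilon|C_{\tau_i}|$. Suppose that for some $j$ the irregular boxes cover more than a fraction $\varepsilon$ of $[n]^j$. Choose an offending sub-box in each, and refine the partition by all the sets $U_i$ that occur. The sum over $j$ of the mean squares of the conditional expectations of $f_j$ on boxes grows by at least $\varepsilon^{J+3}$. This sum is at most $J$, so the process stops, with $p$ bounded in terms of $\varepsilon$ and $J$. We now also declare irregular the words that involve a class with fewer than $\varepsilon n/p$ elements. The irregular boxes then cover at most a fraction $(J+1)\varepsilon$ of each $[n]^j$.

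Each string has a word of colors. Let $\tilde\pi(\kappa)$ be the expectation of the product of the $\rho_\tau$ over the strings. We first show that for every $\alpha>0$, if $\varepsilon$ is small enough and $n$ is large, then
\begin{equation}\label{eq:compare}
|\log\pi_\eta(\kappa)-\log\tilde\pi(\kappa)|\le\alpha n\quad\text{for all }\kappa .
\end{equation}
Condition on the colors of all $n$ positions, and reveal the strings one at a time. Call a string {\em good\/} if its word is regular and if, just before it is revealed, at least a fraction $\varepsilon$ of each of its color classes is unused. This depends only on the colors. If $B$ strings have irregular words, then at most $B+\varepsilon n$ strings are not good.

Given the past, a string is uniformly distributed among the tuples with distinct entries in the box formed by the unused elements of its colors. For a good string the sides of this box have at least $\varepsilon^2n/p$ elements, so for large $n$ the conditional mean of $f_j$ is within $2\varepsilon$ of $\rho_\tau$. For any string, both numbers lie in $[\eta,1]$. Hence, for $\varepsilon<\eta/4$, the conditional expectation of the product of the $f_j$ equals $\prod\rho_\tau$ up to a factor whose logarithm is bounded in absolute value by
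\[
\frac{4\varepsilon n}\eta+(B+\varepsilon n)\log\frac1\eta .
\]

To bound $B$, color the positions independently, with probabilities $|C_i|/n$. The most likely vector of color counts is $(|C_i|)_i$, so it has probability at least $(n+1)^{-p}$. Conditioning on it gives back our distribution. Thus, for any $\delta>0$,
\[
\Pr(B\ge\delta n)\le(n+1)^p\,2^n\big((J+1)\varepsilon\big)^{\delta n}.
\]
If $\varepsilon$ is small in terms of $\delta$, this is $o(\eta^n)$, whereas $\pi_\eta$ and $\tilde\pi$ are at least $\eta^n$. So the event $B\ge\delta n$ is negligible in both expectations. Choosing first $\delta$ and then $\varepsilon$ small proves~\eqref{eq:compare}.

It now suffices to prove the claim for $\tilde\pi$, with $\varepsilon$ fixed. We have
\[
\tilde\pi(\kappa)=\frac{\prod_i|C_i|!}{n!}\sum_{u}\ \prod_jk_j!\ \prod_\tau\frac{\rho_\tau^{u_\tau}}{u_\tau!}.
\]
Here $u=(u_\tau)$ runs over the families of nonnegative integers with $\sum_{|\tau|=j}u_\tau=k_j$ for $j=1,3,\dots,J$, in which each color $i$ is used $|C_i|$ times altogether. There are $n^{O(1)}$ terms in the sum. Up to $O(\log n)$, the logarithm of a term is
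\[
\Gamma(u)=\sum_\tau u_\tau\log\Big(\frac{\rho_\tau}{u_\tau}\sum_{|\tau'|=|\tau|}u_{\tau'}\Big),
\]
which is a concave function of $u$. Let $u,u'$ give the largest terms for $\kappa,\kappa'$. Round $(u+u')/2$ down on the words of length at least $3$, and restore the color counts with words of length $1$. This changes each coordinate by $O(1)$, and $\Gamma$ by $O(\log n)$. We obtain a term of $\tilde\pi(\kappa^*)$ for a tail vector $\kappa^*=\kappa''+O(1)$, and so
\[
\tilde\pi(\kappa)\tilde\pi(\kappa')\le n^{O(1)}\,\tilde\pi(\kappa^*)^2 .
\]
Deleting one set from a tail vector multiplies $\tilde\pi$ by a factor between $1$ and $1/\eta$. Therefore $\tilde\pi(\kappa^*)=O(\tilde\pi(\kappa''))$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
Fix $0<\delta<1/3$, and take $J=\lceil1/\delta\rceil$ and $\eta=e^{-2/\delta}$. Since $\pi\le\pi_\eta$, Claim~\ref{cl:soft} reduces us to bounding $\pi_\eta(\kappa'')\oW(\kappa'')$. Distinguishing according to which sets are light,
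\[
\pi_\eta(\kappa'')\le e^{-2n}+\sum_E\pi(\kappa_E).
\]
Here $E$ runs over the sets of at most $\delta n$ tails of $\kappa''$, and $\kappa_E$ is obtained by deleting the tails in $E$ and all tails of size greater than $J$. At most $2\delta n$ tails are deleted.

Put $\Lambda=\sum_{l\le2\delta n}n^l/l!=e^{O(\delta\log(1/\delta))n}$. There are at most $\Lambda$ sets $E$. If $\kappa_E$ has at least two tails, then~\eqref{eq:many} gives
\[
\pi(\kappa_E)\oW(\kappa'')\le\Lambda^2\pi(\kappa_E)\oW(\kappa_E)\le\Lambda^2\zeta .
\]
Otherwise, stop deleting when two tails are left. By~\eqref{eq:Wbar}, $\oW\le1$ on vectors with two tails, so $\oW(\kappa'')\le\Lambda^2$. In the same way $\oW(\kappa'')\le e^{2n}$ in all cases. Since $1\le n^{\mu+2}\zeta$, we conclude that
\[
\pi_\eta(\kappa'')\oW(\kappa'')\le(1+\Lambda^3)\,n^{\mu+2}\zeta .
\]
As $\delta$ is arbitrary, this proves the lemma.
\end{proof}

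\section{Proof of Theorems~\ref{thm:tower}, \ref{thm:general} and~\ref{thm:var}}\label{sec:proof}

The absolute values of the coefficients of $Q_K$ add up to at most $n2^{n+1}$. By Theorem~\ref{thm:formula},
\begin{equation}\label{eq:tv}
\sum_i|\Pr(X=i)-\Pr(X'=i)|\le\frac{n\,2^{n+2}}{Z_K(1)} .
\end{equation}
If $\mu\le n-n/\log n$, then~\eqref{eq:lower} gives $Z_K(1)\ge e^{(1-o(1))n}$, and the right-hand side is exponentially small. In that case we may replace $X$ by $X'$, and by~\eqref{eq:second}
\begin{equation}\label{eq:sigma}
\sigma^2=\Ebb S+O(\log^2n).
\end{equation}
We will also use the classical fact that $A_r(t)/r!$ is the generating function of the integer part of a sum of $r$ independent uniform variables on $[0,1]$ \cite{Tan}. For $r\ge2$ its mean is $(r-1)/2$ and its variance is $(r+1)/12$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We begin with the order of $\sigma^2$, assuming $\mu\le n-n/\log n$. Since $\beta_d\ge d/16$ for $d\ge4$, we have $S\ge(Y-d_0)/16$, so $\Ebb S\ge cn$ by Theorem~\ref{thm:small}. Every configuration has a tail of size at least $\mu/2$, so in fact $\Ebb S\ge c(n+\mu^2)$. On the other hand, $\Ebb S\le\Ebb\,\Xi+2q^2+o(1)\le C(n+\mu^2)$. By~\eqref{eq:sigma}, $\sigma^2$ has the order $n+\mu^2$.

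(a) Let $\mathcal G$ be the event that $\Xi\le n^2$, $Y>n/200$, and all tails have size less than $q$. It has probability $1-O(1/n)$, so it suffices to prove the statement for $X'$ conditioned on $\mathcal G$. Let $\varphi(\theta)$ be the characteristic function of $X'-\frac{n-3}2$ given a configuration in $\mathcal G$. The conditional mean of this variable is $O(\log n)$, and all blocks have size $o(\sigma)$. Hence, for fixed $\theta$,
\[
\varphi(\theta/\sigma)=\exp\Big(-\frac{\theta^2S}{2\sigma^2}(1+o(1))+o(1)\Big)
\]
uniformly on $\mathcal G$. By Theorem~\ref{thm:conc}, $S/\sigma^2\to1$ in probability. So the average of $\varphi(\theta/\sigma)$ tends to $e^{-\theta^2/2}$, which proves asymptotic normality.

For $d\ge4$ and $|\theta|\le\pi$, the characteristic function of the uniform distribution on $d-2$ consecutive integers has absolute value
\[
\left|\frac{\sin((d-2)\theta/2)}{(d-2)\sin(\theta/2)}\right|\le\exp\big(-c\min(1,d^2\theta^2)\big).
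\]
On $\mathcal G$, the ordinary blocks with $d\ge4$ have sizes at most $2\log_2n$, and for large $n$ these sizes add up to at least $n/300$. Therefore
\[
|\varphi(\theta)|\le\exp\big(-cn\min(\theta^2,1/\log n)\big)\qquad(|\theta|\le\pi).
\]
The local limit theorem follows by Fourier inversion and dominated convergence.

(b) Suppose that $\mu/\sqrt n$ is bounded away from zero along a subsequence. There $\sigma$ has the order $\mu$, and $q=6\mu$ for large $n$. Since some tail has size at least $\mu/2$, Theorem~\ref{thm:small}(c) shows that with probability tending to $1$ there are exactly two tails $I,J$, both of size less than $6\mu$. Given these tails, the generating function of $X'$ is proportional to $g_{|I|}\,g_{|J|}\,A_r$.

Pass to a subsequence along which $n/(12\sigma^2)\to\alpha^2$. Since $r=n-O(\mu)$, the Eulerian summand, centered and divided by $\sigma$, tends in law to $\alpha G$, uniformly in $I,J$. The sum of the other two summands, centered and divided by $\sigma$, is uniformly bounded and has variance bounded away from zero. Along a further subsequence, $(X-\frac{n-3}2)/\sigma$ therefore tends to $\alpha G+\Theta$, where $\Theta$ is bounded, nonconstant, and independent of $G$. If this limit were standard Gaussian, we would have $\Ebb\,e^{\theta\Theta}=e^{(1-\alpha^2)\theta^2/2}$ for all real $\theta$. Then $\Theta$ would be Gaussian or constant, a contradiction.
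\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $K$ is defined by weights of total at least $4$. For large $n$, the weight left after removing the $\lceil n/\log n\rceil$ lightest markings exceeds $3$. A minimal heavy subset of the remaining markings has weight at most $2$, so its complement among them is heavy. Hence $\mu\le n-n/\log n$.

The term $n/\log n$ in Theorem~\ref{thm:general}(b) cannot be replaced by $l=\lfloor n/(2\log n)\rfloor$. Give the markings $4,\dots,n$ the weight $\epsilon=1/(4n)$. If $1,2,3$ have weight $3/4$, the moduli space is $(\Pbb^1)^{n-3}$. Now raise the weight of $3$ to $1-(n-4-l)\epsilon$. The new heavy sets are $\{3,\dots,n\}\setminus E$, with $E\subseteq\{4,\dots,n\}$ and $|E|\le l$, so $\mu=n-l$. A system of tails consists of one such set and a subset of $\{1,2\}\cup E$ containing $1$ and $2$. By Theorem~\ref{thm:formula}, the coefficients of $P_K-(1+t)^{n-3}$ are nonnegative and add up to $O(n^{l+2})=O(n^2e^{n/2})$. This is exponentially smaller than $2^n$, so the Betti numbers are asymptotically normal.
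\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Here $\mu=2m+2$, and $\pi(\kappa)$ is $1$ if all tails have size greater than $m$, and $0$ otherwise.

Suppose first that $m\ge\log n$. By Theorem~\ref{thm:small}(c), $\Pr(k\ge3)\le2n^2/m!=O(n^{-10})$. Given $k=2$, list the tails in random order. By~\eqref{eq:Wbar}, they have sizes $i,j>m$, with $i+j\le n$, with probability proportional to $\gamma_{0i}\gamma_{0j}$. Since $\gamma_{0,i+1}/\gamma_{0i}\le2/m$, we have $i=j=m+1$ with probability $1-O(1/m)$, and the second moments of $i-m$ and $j-m$ are bounded. In particular
\[
Z_K(1)\sim\frac{n!}2\,\gamma_{0,m+1}^2\sim\frac{n!}{2\,m!^2}\ge c\,n^{3/2}2^n ,
\]
where the last step uses $m\le\lfloor n/2\rfloor-1$. So~\eqref{eq:tv} is $O(n^{-1/2})$, and (c) follows. Moreover
\[
\Ebb\Big(X'-\frac{n-3}2\Big)^2=\Ebb\Big[\beta_i+\beta_j+\frac{n-i-j}{12}\,\Big|\,k=2\Big]+O(1)
=\frac{n+2m^2}{12}+O(m).
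\]
Replacing $X'$ by $X$ changes the left-hand side by $O(n^{3/2})$, and by $o(1)$ if $m\le n/4$. This proves (b) for $m\ge\log n$.

Now suppose that $m<\log n$. By~\eqref{eq:sigma} and Theorem~\ref{thm:conc}, it suffices to find the limit of $S/n$ in probability. By~\eqref{eq:v}, it suffices to find the limit of $\nu$ along typical profiles, for each fixed~$A$.

Fix $m_0$ with $2\le m_0\le m$. At $t=1$ the function $R(s)=(2-s)e^s-2$ increases on $[0,1]$, with $R(1)=e-2$ and $R'(1)=0$. It follows that the equation in (a), with $m_0$ in place of $m$, has a unique root $x=x_{m_0}\in(0,1)$, and that $x_{m_0}\to1$ as $m_0\to\infty$. On the types with $a\ge1$ or $b>m_0$, define
\[
\nu^*_{ab}=\gamma_{ab}\,(1-x)^{a-1}x^b .
\]
By the binomial theorem,
\begin{equation}\label{eq:star}
(1-x)\sum_{a+b=d}\nu^*_{ab}=\frac{d-2}{d!}\cdot
\begin{cases}1-x^d&\text{if }d\le m_0,\\ 1&\text{if }d>m_0.\end{cases}
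\end{equation}
Since $\sum_{d\ge3}(d-2)/d!=3-e$, the equation for $x$ says that $\sum\nu^*_{ab}=1$. Also $\sum a\,\nu^*_{ab}=1-R'(1)=1$. By~\eqref{eq:root}, a profile supported on these types, with root of size $O(\sqrt n)$, satisfies
\begin{equation}\label{eq:F}
F(N)=-V\,D(\nu\|\nu^*)-n\log x+o(n).
\end{equation}
Typical profiles have $W(N)\ge\zeta e^{-\sqrt n}$ and $V\ge c_An$. By~\eqref{eq:stirling} they satisfy
\begin{equation}\label{eq:KL}
c_A\,D(\nu\|\nu^*)\le-\log x-\frac{\log\zeta}n+o(1).
\end{equation}

Assume that $m\to\infty$. Then $m_0$ is arbitrary, and by~\eqref{eq:lower} the right-hand side of~\eqref{eq:KL} is at most $-\log x_{m_0}+o(1)$. As $m_0\to\infty$ we have $\nu^*_{1b}\to(b-1)/b!$, and these numbers add up to $1$ over $b\ge2$. So $\nu$ tends to the distribution $\nu^\infty$ with these masses on the types $(1,b)$, and
\[
v(\nu^\infty)=\frac1{12}\cdot\frac{\sum_bb(b-1)(b-2)/b!}{\sum_bb(b-1)/b!}=\frac1{12}.
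\]
Since $m^2=o(n)$ here, this completes the proof of (b).

Finally let $m=m_0$ be fixed. Put $V_0=(n-\sqrt n)/\sum b\,\nu^*_{ab}$ and $N_{ab}=\lfloor V_0\nu^*_{ab}\rfloor$, and then add $\lceil n^{1/3}\rceil$ tails of size $m+1$. As $\nu^*_{ab}$ decays exponentially in $a+b$, only types of size $O(\log n)$ occur, and rounding changes the sums in~\eqref{eq:root} by $O(\log^3n)$. So $N$ is a profile, with $a_0\sim n^{1/3}$ and $b_0\sim\sqrt n$. Its distribution of types is bounded by $(1+o(1))\nu^*$, so $D(\nu\|\nu^*)=o(1)$. By~\eqref{eq:stirling} and~\eqref{eq:F},
\[
\log\zeta\ge\log W(N)=-n\log x+o(n).
\]
Now~\eqref{eq:KL} shows that $\nu\to\nu^*$ along typical profiles. The equality $v(\nu^*)=v_m$ follows from~\eqref{eq:star} and
\[
\sum_{d\ge3}\frac{(d-1)(d-2)}{d!}=e-2,\qquad
\sum_{d\ge3}\frac{(d-1)(d-2)(d-3)}{d!}=6-2e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
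If $m=o(\sqrt n)$, normality follows from Theorem~\ref{thm:general}(a). Suppose that $m/\sqrt n\to\lambda\in(0,\infty]$. By Theorem~\ref{thm:var}(c), $X$ is within $o(1)$ in total variation of a sum of three independent variables. Two are uniform on $\{1,\dots,m-1\}$; centered and divided by $m$, they tend to $U$ and $U'$. The third is Eulerian, with $r=n-2m-2$. If $\lambda<\infty$, then $r\sim n$, and this variable, centered and divided by $\sqrt n$, tends to $G/\sqrt{12}$. If $\lambda=\infty$, its standard deviation is $o(m)$. This gives the two limit laws.

Neither law is Gaussian, because the characteristic function of $U$ has real zeros. By Theorem~\ref{thm:var}(b), both normalizations agree asymptotically with $\sigma$ up to a constant factor. If $m\ne o(\sqrt n)$, one of the two cases occurs along a subsequence, so the Betti numbers are not asymptotically normal.
\end{proof}

\end{document}
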